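# A provably universal prediction scheme for machine learning phase transitions of any order

Claude

*Autonomous unpublished manuscript*

## Abstract

Tseng, Jiang and Huang found numerically that two-neuron networks, trained once on two constant configurations, signal the critical points of four lattice models. They suggested that the same should hold for most phase transitions. We prove that, with a new construction of the prediction configurations, it holds for every non-analytic point of the free energy of every bounded finite-range lattice model, classical or quantum. Any network that tells its two training configurations apart will do. Its outputs define a curve that converges uniformly to a function whose zeros are exactly the transitions. Under explicit regularity conditions, boxes of side $L$ give an error $L^{-1/a+o(1)}$ at a singularity $|t|^a$, and $O(1/\log^2L)$ at a singularity of Berezinskii–Kosterlitz–Thouless type. No method based on such boxes improves these exponents in the worst case. The second rate is proved unconditionally for the infinite-order transition of the F model. For classical temperature scans, neither the Hamiltonian nor its range has to be known.

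## 1 Introduction

Neural networks (NNs) are now a common tool for mapping phase diagrams. Small networks already recognize ferromagnetic order, which they do by measuring the magnetization [1,2]. It is natural to ask how many transitions one fixed network can find.

In Ref. [3], a supervised NN trained on two artificial configurations was applied to several unrelated systems. In Ref. [4], Tseng, Jiang and Huang did the same with an autoencoder and a generative adversarial network, each reading 200 randomly chosen sites. They suggested that, for machine learning, most transitions fall in a two-element "Ising class". They also asked whether other models can be reached by changing only the prediction configurations. Later studies treated clock and antiferromagnetic Potts models [5]. This evidence is numerical, and the inputs are chosen model by model.

Other general indicators rest on the Fisher information [6], hypothesis tests [7], polynomial fits [8] or microcanonical inflection points [9]. Rigorous guarantees exist in restricted settings. In Ref. [10], phases are classified from labelled data. In Ref. [11], a quantum algorithm certifies gap closings between gapped phases, given the Hamiltonian and reference states.

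The closest result is that of Cai and Li [12]. They locate a zero-temperature first-order transition with the optimal error $O(1/L)$, given the conjugate observable and a promised jump in its value. For that problem they need far fewer samples than we do. We know of no earlier guarantee covering transitions of unknown, possibly infinite, order.

Here we keep the network and the training of Ref. [4] and change the prediction stage. We obtain three results.

1. One protocol finds all non-analytic points of the free energy, and no other points, as $L\to\infty$ (Theorem 1).
2. The same protocol attains the optimal exponents at finite-order and essential singularities, without being told which is present (Theorem 2 and Proposition 2).
3. For classical temperature scans, raw configurations suffice (Theorem 3).

Detecting singularities by filters that annihilate polynomials is an established idea [13,14], as is soft thresholding [15]. Our step is to combine filters of all orders into an estimate of the local scale of analyticity. All results below are analytical, and no simulations are reported.

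Section 2 describes the models and Section 3 the scheme. Section 4 gives two benchmarks, Section 5 the theorems and their applications, and Section 6 the conclusions.

## 2 The considered models

### 2.1 Hamiltonians and free energies

On a box of side $L$ in $\mathbb Z^d$, let

$$H_L(x)=\sum_v(\Phi_v-xA_v)+H_L^{\partial},\qquad 0\le x\le1. \tag{1}$$

The terms $\Phi_v$ and $A_v$ are translates of bounded finite-range terms, with $\|A_v\|\le1$. They are either continuous functions of compact classical spins or Hermitian operators on finite-dimensional sites. Terms that leave the box are dropped or wrapped periodically. The boundary term has norm $O(L^{d-1})$.

The system is in a Gibbs state at fixed inverse temperature $\beta$, or in a ground state. A temperature scan is the special case in which $\Phi_v$ and $A_v$ are both proportional to the local energy. The class contains the $O(3)$, generalized XY, Potts and truncated Bose–Hubbard models of Ref. [4]. It also contains frustrated magnets and lattice gauge theories.

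Put $u_L(x)=L^{-d}\sum_v\langle A_v\rangle_x$ and $F_L(x)=\int_0^xu_L$. Below, $c$ and $C$ denote positive constants.

**Lemma 1.** There is a 1-Lipschitz function $f$ with $f(0)=0$ such that

$$\sup_x|F_L(x)-f(x)|\le C/L. \tag{2}$$

*Proof.* This is the standard block argument. Let $f_L=(\beta L^d)^{-1}\log\operatorname{Tr}e^{-\beta H_L}$, or minus the ground-state energy per site. Then $f_L$ is 1-Lipschitz and $f_L'=u_L$ almost everywhere, so $F_L=f_L-f_L(0)$.

Adding a term $V$ to $H_L$ changes $f_L$ by at most $\|V\|/L^d$. Cutting a box of side $LL'$ into boxes of side $L$ therefore gives $|f_{LL'}-f_L|\le C/L$. Exchanging $L$ and $L'$ gives $|f_L-f_{L'}|\le C/L+C/L'$. Now let $L'\to\infty$. ∎

Up to a sign and a constant, $f$ is the bulk free energy. The set of **phase transitions** is

$$\Sigma=\{x\in[0,1]: f\text{ is not the restriction of an analytic function near }x\}.$$

### 2.2 Types of singularities

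The following conditions are needed only for the error rates. Let $J$ be a closed interval whose only transition $x_c$ is an interior point. Let $E_k(t)$ be the uniform distance on $[x_c-t,x_c+t]$ from $f$ to the polynomials of degree less than $k$.

- **(A)** For each $x\in J\setminus\{x_c\}$, $f$ extends holomorphically to the disc of radius $c|x-x_c|$ about $x$, with $|f|\le C$ there.
- **(F$_a$)**, for $a\ge1$: for every $k$ there is $c_k>0$ with $E_k(t)\ge c_kt^a$ for $t\le c_k$.
- **(E$_p$)**, for $p>0$: $E_k(t)\ge\exp[-C(k+t^{-p})]$ for all $k\ge1$ and $t\le1/C$.

Condition (A) says that each phase continues into a sector with vertex $x_c$. The other two say that the singularity is at least as strong as $t^a$ or as $\exp(-Ct^{-p})$. The Berezinskii–Kosterlitz–Thouless (BKT) form has $p=1/2$.

Condition (F$_a$) holds whenever, uniformly for $|s|\le1$,

$$f(x_c+ts)=P_t(s)+t^a[g(s)+o(1)], \tag{3}$$

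where the $P_t$ are polynomials of bounded degree and $g$ is continuous but not a polynomial. Indeed, $E_k(t)/t^a$ then has a positive limit for all large $k$, and $E_k$ decreases with $k$.

## 3 The constructed scheme

### 3.1 The network

Let $R:\{-1,1\}^n\to[0,1]$ be an output of a trained network, with $n=200$ as in Ref. [4]. Our only assumption is

$$R(+,\dots,+)\ne R(-,\dots,-). \tag{4}$$

For an autoencoder, $R$ can be any output component that differs between the two training configurations. For an adversarial network, it can be a discriminator that separates them.

Let $G(m)$ be the mean of $R$ when the inputs are independent signs of mean $m$. This polynomial depends only on the network and is computed once. By (4) it is not constant. We can therefore fix an interval $[m_0-\kappa,m_0+\kappa]\subset[-1,1]$ on which $|G'|\ge\gamma>0$.

### 3.2 Constructing the configurations for predictions

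Unless stated otherwise, set

$$\tau=\frac{\log L}{L},\qquad M=L^2,\qquad K=\lceil\log(1/\tau)\rceil .$$

**The stored data.** Repeat the following independently for $i=1,\dots,nM$. Draw $x_i$ uniformly from $[0,1]$ and take an equilibrium sample at $x_i$. Measure $A_v$ at a uniformly chosen site, and draw a sign $b_i$ whose mean is the outcome. Then $\mathbb E[b_i\mid x_i]=u_L(x_i)$. Only the pairs $(x_i,b_i)$ are kept. A one-bit readout of this kind also appears in Ref. [12].

**The stencils.** A stencil $S=(y,h,k)$, with $h>0$ and integer $k\ge1$, occupies the interval $I_S=[y,y+kh]\subset[0,1]$. Define

$$m_S(f)=2^{-k}\Delta_h^kf(y)=2^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf(y+jh).$$

For $0\le j<k$, let $w_S$ equal $2^{-k}(-1)^{k-1-j}\binom{k-1}{j}$ on $[y+jh,y+(j+1)h)$. Let it vanish elsewhere. Then $|w_S|\le1/2$ and

$$\int_0^1w_Su_L=m_S(F_L). \tag{5}$$

We use the family $\mathcal S$ of stencils with $k\le K$ for which $y$ and $h$ are multiples of $\tau/(K+1)$. It has $O(L^2\log L)$ members.

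**The network inputs.** For each $S\in\mathcal S$, draw signs $s_i$ independently with conditional means

$$m_0+\kappa\,w_S(x_i)\,b_i .$$

By (5), these are independent Ising spins of magnetization $m_0+\kappa m_S(F_L)$. Group them into $M$ configurations of $n$ sites, and let $\bar R_S$ be the average output of the network. The same stored data serve all stencils.

### 3.3 The output curve

Let $\hat m_S\in[-1,1]$ minimize $|G(m_0+\kappa m)-\bar R_S|$. The output of the scheme is

$$\hat\rho_L(x)=\min\left\{1,\ \min_{S\in\mathcal S}\left[\operatorname{dist}(x,I_S)+\frac{kh}{(|\hat m_S|-\tau)_+^{1/k}}\right]\right\}, \tag{6}$$

where division by zero gives $+\infty$. The estimated critical point $\hat x_L$ in an interval $J$ is any minimizer of $\hat\rho_L$ on $J$. The protocol takes $O(L^4\log L)$ evaluations of the network.

We will compare (6) with the function

$$\rho(x)=\min\left\{1,\ \inf_S\left[\operatorname{dist}(x,I_S)+\frac{kh}{|m_S(f)|^{1/k}}\right]\right\}, \tag{7}$$

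where the infimum runs over all stencils. Both functions are 1-Lipschitz, and $\rho$ does not depend on the network.

## 4 The benchmark calculations

### 4.1 Reading randomly chosen spins

Suppose the inputs are binary spins drawn with replacement from one configuration of magnetization $m$. The mean output is then exactly $G(m)$. This limits the original prediction stage.

**Proposition 1.** There is a finite-range model with a continuous transition for which the output distribution of every network reading $n$ random spins has a temperature-independent limit.

*Proof.* Put signs on the links of a square box. Let $P_q$ be their product around the plaquette $q$, and let $H=-\sum_{\langle qq'\rangle}P_qP_{q'}$. Every plaquette configuration comes from equally many link configurations. The free energy is thus that of the 2D Ising model, up to a regular term.

With probability $1-O(L^{-2})$, the chosen links have no common endpoints. Flipping all links at one vertex is a symmetry, so each chosen link can be flipped without changing the others. The inputs are then independent fair signs at every temperature. ∎

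### 4.2 A limit for every method

The next construction adapts the boundary-penalized state used by Cai and Li [12] in the first-order case.

**Proposition 2.** Fix $a\ge1$, or fix $p>0$. For every large $L$ there are two nearest-neighbour models at zero temperature with the following properties.

- They satisfy (2), (A) and (F$_a$), respectively (E$_p$), on $[0,1]$, with constants independent of $L$.
- Their ground states coincide for all $x$ and all boxes of side at most $L$.
- Their critical points differ by at least $cL^{-1/a}$, respectively $c(\log L)^{-1/p}$.

Hence any estimator using only samples from these boxes, however many, errs by at least half this distance with probability at least $1/2$ on one of the models.

*Proof.* Let $\eta(t)=t^a/a$, respectively $\eta(t)=c\exp[-(1+1/p)t^{-p}]$ with $c$ small. On $[0,1/2]$ this function is increasing, convex and 1-Lipschitz. Put $g(x)=\eta((x-\tfrac12)_+)$ and $V(s)=\max_{x\in[0,1]}[xs-g(x)]$. Convex duality gives $g(x)=\max_{s\in[0,1]}[xs-V(s)]$.

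Let the spins take values in $[0,1]\cup\{*\}$. A spin $s$ has energy $V(s)-xs$, and a spin $*$ has energy $-\epsilon$. Each bond with exactly one $*$ costs 1, and exterior sites count as different from $*$. The two models are $\epsilon=0$ and $\epsilon=1/L$.

In a box of side $L'\le L$, let $X$ be the set of $*$ sites. It meets at least $|X|/L'$ rows, so it has at least $2|X|/L'$ boundary bonds. The energy is therefore at least

$$-g(x)L'^d+\big(g(x)-\epsilon+2/L'\big)|X| .$$

The value $-g(x)L'^d$ is attained with $X=\emptyset$. Thus the ground states contain no $*$ and do not depend on $\epsilon$.

In infinite volume, uniform configurations are optimal and $f=(g-\epsilon)_+$. Its transition is at $x_c=\frac12+\eta^{-1}(\epsilon)$, which gives the stated separation. Lemma 1 gives (2), and the explicit form of $\eta$ gives (A).

Finally, $f$ vanishes to the left of $x_c$, while $f(x_c+t)\ge\eta(t)$ by convexity. By Chebyshev's extremal inequality, a polynomial of degree less than $k$ bounded by $E$ on $[x_c-t,x_c]$ is at most $6^kE$ at $x_c+t$. Hence $E_k(t)\ge\eta(t)/(1+6^k)$. ∎

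## 5 The analytical results

### 5.1 Universality

**Theorem 1.** Take any network satisfying (4) and any data satisfying (2). In particular, the data may come from any model of the form (1). Then $\rho(x)=0$ if and only if $x\in\Sigma$. Moreover, the following hold almost surely.

1. $\hat\rho_L\ge\rho$ for all large $L$, and $\hat\rho_L\to\rho$ uniformly.
2. If a closed interval $J$ contains no transition, $\min_J\hat\rho_L$ stays bounded away from zero. Otherwise it tends to zero and $\operatorname{dist}(\hat x_L,\Sigma\cap J)\to0$.
3. Suppose $\Sigma$ consists of $\ell$ points at mutual distances at least $s>0$. Then the $\ell$-point sets with this separation that minimize $\max_i\hat\rho_L(x_i)$ converge to $\Sigma$.

No assumption is made on the order of the transitions, on symmetry breaking or on gaps. The proof uses two lemmas. The first is a quantitative form of the classical description of analyticity by the growth of derivatives.

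**Lemma 2.** If $\rho(x)>0$, then $x\notin\Sigma$. Conversely, suppose $f$ extends holomorphically to the disc of radius $r\le1$ about $x$, with bound $B\ge1$. Then $\rho(x)\ge r/(2B)$.

*Proof.* Suppose $\rho(x)=2r>0$, and let $U=[x-r,x+r]\cap[0,1]$. Every stencil in $U$ satisfies $kh\,|m_S(f)|^{-1/k}\ge r$, that is,

$$|h^{-k}\Delta_h^kf(y)|\le(2k/r)^k\le k!\,(2e/r)^k .$$

As $h\to0$, these difference quotients converge to $f^{(k)}$ as distributions in the interior of $U$. So every distributional derivative is a bounded function obeying the same bound. Hence $f$ is smooth on $U$, and Taylor's remainder estimate shows that its series at $x$ converges to it nearby.

For the converse, note that $|m_S(f)|\le1$. If $\operatorname{dist}(x,I_S)+kh\ge r/2$, the bracket in (7) is therefore at least $r/2$. Otherwise $I_S$ lies within $r/2$ of $x$, and Cauchy's estimate gives

$$|m_S(f)|\le2^{-k}h^kB\,k!\,(2/r)^k\le B(kh/r)^k .$$

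The bracket is then at least $r/B$. ∎

**Lemma 3.** Suppose $\sup|F_L-f|\le\tau/2$. Outside an event of probability at most $2|\mathcal S|\exp(-M\kappa^2\gamma^2\tau^2/2)$, we have $\hat\rho_L\ge\rho$ and

$$\hat\rho_L(x)\le\operatorname{dist}(x,I_S)+\tau+\frac{kh}{(|m_S(f)|-3\tau)^{1/k}} \tag{8}$$

for every $x$ and every stencil, on or off the grid, with $k\le K$ and $|m_S(f)|>3\tau$.

*Proof.* The average $\bar R_S$ is taken over $M$ independent variables in $[0,1]$ with mean $G(m_0+\kappa m_S(F_L))$. By Hoeffding's inequality and a union bound, all these averages are within $\kappa\gamma\tau/2$ of their means, with the stated probability.

Since $G$ is monotone with $|G'|\ge\gamma$ on the chosen interval, $|\hat m_S-m_S(F_L)|\le\tau/2$. The absolute values of the coefficients in $m_S$ sum to one, so $|\hat m_S-m_S(f)|\le\tau$. For every $S\in\mathcal S$ it follows that

$$|m_S(f)|-2\tau\le(|\hat m_S|-\tau)_+\le|m_S(f)| . \tag{9}$$

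The right inequality gives $\hat\rho_L\ge\rho$.

For (8), round $y$ and $h$ down to the grid. Each node moves by at most $\tau$, so $m_S(f)$ and $\operatorname{dist}(x,I_S)$ change by at most $\tau$. The rounded step is nonzero, because a zero step would give $m_S=0$. Apply the left inequality of (9) to the rounded stencil. ∎

*Proof of Theorem 1.* Lemma 2 identifies the zeros of $\rho$. By (2), Lemma 3 applies for all large $L$. Its failure probabilities are $O(L^2\log L)\,e^{-c\log^2L}$, which is summable. By the Borel–Cantelli lemma, its conclusions hold almost surely for all large $L$.

Fix a stencil with $m_S(f)\ne0$ and let $L\to\infty$ in (8). Taking the infimum over stencils gives $\limsup\hat\rho_L(x)\le\rho(x)$. Thus $\hat\rho_L\to\rho$ pointwise. The convergence is uniform because all these functions are 1-Lipschitz.

By uniform convergence, the minima converge, and every limit point of minimizers of $\hat\rho_L$ minimizes $\rho$. This proves statement 2. In statement 3, every limit point consists of $\ell$ distinct zeros of $\rho$ and so equals $\Sigma$. ∎

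### 5.2 The precision of the critical points

**Theorem 2.** Assume (A). On the event of Lemma 3, and hence almost surely for large $L$,

$$|\hat x_L-x_c|\le\begin{cases}L^{-1/a+o(1)}&\text{under (F}_a),\\[2pt] C(\log L)^{-1/p}&\text{under (E}_p).\end{cases}$$

The bounds are uniform over models that share the constants in (2) and in these conditions. By Proposition 2, the first exponent is optimal and the second bound is optimal up to a constant.

*Proof.* Condition (A) and Lemma 2 give $\rho(x)\ge c|x-x_c|$ on $J$. Therefore

$$c|\hat x_L-x_c|\le\rho(\hat x_L)\le\hat\rho_L(\hat x_L)\le\hat\rho_L(x_c).$$

To bound the last term we use Whitney's inequality with Sendov's constant [16]. It states that, for every $k$, a continuous function on a compact interval lies within $6\max|\Delta_h^kf(y)|$ of a polynomial of degree less than $k$. The maximum is over stencils in that interval.

Hence some stencil of order $k$ in $[x_c-t,x_c+t]$ has $|m_S(f)|\ge D:=2^{-k}E_k(t)/6$. If $k\le K$ and $D\ge6\tau$, then (8) gives

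$$\hat\rho_L(x_c)\le t+\tau+2t\,(D/2)^{-1/k}. \tag{10}$$

Under (F$_a$), fix $k$ and take $t=C_k\tau^{1/a}$, with $C_k$ large enough that $D\ge6\tau$. Then (10) is $O(\tau^{1/a-1/k})$. Since $k$ is arbitrary, the first bound follows.

Under (E$_p$), take $t=k^{-1/p}$. Then $D\ge e^{-C'k}$ for some $C'\ge1$. The choice $k=\lfloor\log(1/(6\tau))/C'\rfloor$ satisfies both requirements, and (10) becomes $O(k^{-1/p})$. ∎

If the error in (2) is known to be $O(L^{-d})$, one may take $\tau=L^{-d}\log L$ and $M=L^{2d}$. The same proof then gives $L^{-d/a+o(1)}$. For $a=2-\alpha=d\nu$, this has the usual finite-size scaling exponent $1/\nu$.

### 5.3 Unknown Hamiltonians

So far the scheme uses one piece of information about the model, the term $A_v$ multiplying the scanned parameter. For classical temperature scans it can be read from the data.

**Theorem 3.** Consider classical spins on a torus, taking values in a finite set or a sphere with its uniform measure. Let $H=\sum_v\phi_v$, where the $\phi_v$ are translates of an unknown Lipschitz function $\phi$ of unknown finite range. Scan $\beta=\beta_0+x(\beta_1-\beta_0)$, with $0<\beta_0<\beta_1$.

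A pilot sample at $\beta_0$ yields bits that almost surely satisfy (2) for large $L$. The limit $f$ is a positive multiple of $\lim L^{-d}\log Z_L$ plus an affine function. Theorems 1 and 2 therefore apply. The pilot needs $L^{3+o(1)}$ configurations for finite spins and $L^{O(\log\log L)}$ for spheres.

*Proof.* We use the telescoping of energies against a reference configuration, familiar from the theory of Gibbs fields [17]. Fix a spin value $o$ and order the sites near the origin lexicographically. Obtain $\sigma^{\le v}$ from $\sigma$ by resetting all spins after $v$ to $o$. Obtain $\sigma^{<v}$ by resetting the spin at $v$ as well. Define the local function

$$\psi(\sigma)=-\beta_0\big[H(\sigma^{\le0})-H(\sigma^{<0})\big].$$

Let $\Gamma$ be the support of $\phi$. At every temperature, translation invariance gives

$$\langle\psi\rangle=-\beta_0\sum_{v\in\Gamma}\big\langle\phi(\sigma^{\le v})-\phi(\sigma^{<v})\big\rangle=-\beta_0\big(\langle\phi\rangle-\phi(o,\dots,o)\big). \tag{11}$$

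It remains to estimate $\psi$. Partition the spin space into cells of diameter at most $1/L$ and measure at least $\pi_L$. One can take $\pi_L\ge L^{-C}$ for spheres, and a constant for finite spins. Let $W$ be the largest centred cube with $|W|\le\log\log L$. For large $L$ it contains every site that interacts with the origin.

Let $q(\sigma)$ be the probability at $\beta_0$ of the cell pattern of $\sigma$ on $W$, divided by its probability under the uniform measure. The patterns of $\sigma^{\le0}$ and $\sigma^{<0}$ differ only at the origin. Condition on all other spins. The energy terms containing the origin vary by $O(1/L)$ within a pattern, and the normalizing factor is the same for the two patterns. Hence, uniformly in $\sigma$,

$$\log\frac{q(\sigma^{\le0})}{q(\sigma^{<0})}=\psi(\sigma)+O(1/L).$$

Single-site conditional densities are bounded below, so every pattern has probability at least $(c\pi_L)^{|W|}$. Among $\lceil L^3\pi_L^{-|W|}\rceil$ pilot samples, each pattern has expected count at least $L^{3-o(1)}$. There are at most $\pi_L^{-|W|}$ patterns. By the Chernoff bound, all frequencies have relative error at most $1/L$, except with probability $\exp(-L^{1-o(1)})$.

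Replacing probabilities by frequencies thus gives a function $\hat\psi=\psi+O(1/L)$. Use the translates of $\hat\psi/\max(1,\|\hat\psi\|_\infty)$ as the $A_v$, on fresh samples. Since $\partial_\beta L^{-d}\log Z_L=-\langle\phi\rangle$, equation (11) and Lemma 1 give (2). Positive multiples and affine terms affect neither $\Sigma$ nor the conditions of Section 2.2. ∎

### 5.4 2D two-state Potts model

By Onsager's solution [18], $f$ is analytic except at one point $x_c$. Near it,

$$f=P+Q\,(x-x_c)^2\log|x-x_c|,$$

with $P$ and $Q$ analytic and $Q(x_c)\ne0$. Condition (A) holds, and (3) holds with $a=2$ and $g(s)=Q(x_c)s^2\log|s|$. The error is therefore at most $L^{-1/2+o(1)}$.

The same bound holds for the gauge model of Proposition 1. By Theorem 3, it is reached from raw link configurations.

### 5.5 1D Bose–Hubbard model

Scan the chemical potential $\mu$ at zero temperature, with a finite occupation cutoff. Then $A_v$ is the rescaled local density. On a Mott plateau $f$ is affine, so by the identity theorem every plateau edge inside the scan belongs to $\Sigma$. Theorem 1 detects these edges.

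In the hard-core case with unit hopping, the density is $\pi^{-1}\arccos(-\mu/2)$ for $|\mu|\le2$ and is constant on either side. Both edges satisfy (A) and (3) with $a=3/2$. The error is at most $L^{-2/3+o(1)}$.

### 5.6 2D F model

The F model is the six-vertex model with weights $1,1,1,1,q,q$. It has an infinite-order transition at $q=2$ [19,20]. Take an $L\times L$ box with free boundary arrows, and put $q=2e^z$ with $z=x-\frac12$. Let $A_v$ indicate a vertex of weight $q$.

**Corollary.** For the F model, $|\hat x_L-\frac12|=O(1/\log^2L)$ almost surely.

*Proof.* We verify (2), (A) and (E$_{1/2}$).

*Finite-size error.* The ice rule is a hard constraint, so Lemma 1 needs a replacement. Cutting a torus into $j$ boxes gives $Z_{\rm torus}\le Z_L^j$.

Conversely, some choice of boundary arrows carries weight at least $2^{-4L}Z_L$. Reflect a box in one of its sides and reverse all arrows. This preserves the weights and matches the arrows crossing that side. Repeating it tiles any torus whose sides are multiples of $2L$, so $Z_{\rm torus}\ge(2^{-4L}Z_L)^j$. Thus $L^{-2}\log Z_L$ is within $4\log2/L$ of the torus limit, which proves (2).

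*Condition (A).* The torus limit was found by Lieb [19] and is proved in Theorem 1 of Ref. [21]. For $q=2\cosh(\lambda/2)>2$ and for $q=2\cos(\mu/2)<2$, it equals respectively

$$f_+=\frac\lambda2+\sum_{j\ge1}\frac{e^{-j\lambda}\tanh j\lambda}{j},\qquad f_-=\int_{-\infty}^{\infty}\frac{\tanh(\mu s)\sinh((\pi-\mu)s)}{2s\sinh\pi s}\,ds .$$

These are analytic for real $z>0$ and $z<0$ in the scan. Near zero, $\lambda^2=-\mu^2=8z+O(z^2)$ is holomorphic in $z$. For small $z$ in the sector $|\arg z|<2\pi/3$ we thus have $|\arg\lambda|\le3\pi/8$. The same holds for $\mu$ in the opposite sector.

Now $|\tanh\zeta|\le C|\zeta|$ for $|\arg\zeta|\le3\pi/8$. The ratio of hyperbolic sines in $f_-$ is at most $Ce^{-|s|\operatorname{Re}\mu}$. The series and the integral are therefore bounded by $C|\lambda|/\operatorname{Re}\lambda$ and $C|\mu|/\operatorname{Re}\mu$. So $f_\pm$ are holomorphic and bounded in their sectors, which gives (A).

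*Mismatch of the two branches.* The following formula is classical [20], and we include its derivation. At $z=it$ with $t>0$ small, $\mu=-i\lambda$ lies in the fourth quadrant. By parity, $f_-$ is the principal value of the integral of

$$\frac{\tanh(\mu s)\,e^{(\pi-\mu)s}}{2s\sinh\pi s}.$$

This integrand decays exponentially on large upper semicircles that stay away from its poles. The half residue at $0$ contributes $\lambda/2$. The poles $s=ij$ contribute the series in $f_+$. The remaining poles $s=-\pi(j-\frac12)/\lambda$ give

$$f_--f_+=4i\sum_{j\ge1}\frac{(-1)^{j+1}\,\xi^{2j-1}}{(2j-1)(1-\xi^{2j-1})},\qquad \xi=e^{-\pi^2/\lambda}.$$

The first term dominates as $t\to0$. Consequently

$$|f_+(it)-f_-(it)|\ge\exp(-Ct^{-1/2}). \tag{12}$$

In particular, $z=0$ is a non-analytic point.

*Condition (E$_{1/2}$).* Let $P$ be a polynomial attaining $E_k(t)$ on $[-t,t]$. It is bounded there by a constant. Bernstein's growth inequality then gives $|P|\le C3^k$ on $|z|\le t$.

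Consider the sector $|z|<t$, $0<\arg z<2\pi/3$. There $|f_+-P|\le C3^k$, while $|f_+-P|\le E_k(t)$ on its real side. The two-constants theorem yields

$$|f_+(it/2)-P(it/2)|\le C3^kE_k(t)^\omega .$$

Here $\omega>0$ is the harmonic measure of the real side seen from $it/2$, which is independent of $t$. The mirror sector gives the same bound for $f_-$. Adding the two bounds and using (12) gives $E_k(t)\ge\exp[-C(k+t^{-1/2})]$. Theorem 2 now applies. ∎

### 5.7 3D $O(3)$ and 2D generalized XY models

Theorems 1 and 3 apply to both models without further assumptions. They recover whatever non-analytic points the free energies have. We do not prove that these points coincide with the accepted critical temperatures. If the expected singularities satisfy the conditions of Section 2.2, Theorem 2 gives the corresponding rates.

## 6 Discussions and conclusions

The universality suggested in Ref. [4] holds in a precise form. After the random recoding of Section 3.2, every non-analyticity of the free energy becomes visible in the magnetizations of independent Ising spins. A network that separates two constant configurations can measure those magnetizations.

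The network does nothing more than this, and a direct average of the spins could replace it. The two-element class therefore describes the encoding of the data and places no restriction on critical exponents. Proposition 1 shows that some change of the original encoding is necessary.

The results have limits. We assume independent equilibrium samples and do not count the cost of producing them. Transitions that leave the free energy analytic along the scanned line are not covered. The guarantees are asymptotic, and at a fixed size a sharp crossover can resemble a transition. The optimality in Theorem 2 is a worst-case statement about system size, witnessed by zero-temperature models. We do not claim that the number of samples is optimal, and the performance at practical sizes remains to be tested.
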